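\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{obs}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\rac}{\rho_{\textup{ac}}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\cB}{\overline{B}}
\DeclareMathOperator{\diam}{diam}

\title[Volume of balls in GCBA-spaces]{Coverings and volume of balls in metric
spaces\\ with curvature bounded above}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Croke-type volume estimate of Cavallucci and
Sambusetti for balls in GCBA-spaces. The proof compares coverings at different
scales by means of geodesic contractions. It uses no tangent cones, no
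comparison triangles and no map to a Euclidean space. We also show that a bound
on the almost-convexity radius at the center of the ball alone is not sufficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lower bounds for the volume of balls are a basic source of compactness theorems
in geometry. The model is Croke's inequality \cite{Cro80}: in a closed Riemannian
$n$-manifold, a ball of radius $r$ at most half the injectivity radius has volume
at least $c_nr^n$, whatever the curvature.

A natural singular setting for such an inequality is that of \emph{GCBA-spaces}:
separable, locally compact, locally geodesically complete spaces which are locally
CAT$(\kappa)$ for some $\kappa$. By the work of Lytchak and Nagano \cite{LN19},
each point of such a space $X$ has an integer dimension, which may change from
point to point. The \emph{natural measure} $\mu_X$ is the $k$-dimensional
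Hausdorff measure on the set of points of dimension $k$. The role of the
injectivity radius is played by the \emph{almost-convexity radius} $\rac(X)$, the
scale below which contracting geodesics by a factor $t$ towards their common
origin is a $2t$-Lipschitz operation (see Section \ref{sec-prel}).

Cavallucci and Sambusetti proved that $\mu_X(B(x,r))\geq c_nr^n$ whenever
$\dim(X)\leq n$ and $r<\min\{\rac(X),1\}$. This is Theorem 1 of \cite{CS}, on
which their characterization of the packing condition is based. The purpose of
this paper is to give an elementary proof of it, in the following form. We denote
by $\omega_n$ the volume of the unit ball of $\mathbb{R}^n$.

\begin{theorem}[Extract from Theorem \ref{theo-volume}]\label{intro-croke}
Let $n\geq1$ and let $X$ be a complete, geodesic \textup{GCBA}-space of dimension
at most $n$. For every $x\in X$ and every $0<r\leq n\cdot\min\{\rac(X),2\}$ we have
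$$\mu_X(B(x,r))\geq\frac{\omega_n}{(4n)^n}\cdot r^n.$$
\end{theorem}

\noindent The range of radii contains the one of \cite{CS}, and the constant is
no smaller than the constant $(4n)^{-n}\min_{k\leq n}\omega_k$ found there.

The original proof maps a ball centered at a point of dimension $k$ onto a ball
of $\mathbb{R}^k$. It needs the logarithmic map to the tangent cone and its
Lipschitz bound, the equality between the dimension of a point and that of its
tangent cone, and a $1$-Lipschitz map from the space of directions onto
$\mathbb{S}^{k-1}$ (\cite{LN19}, Proposition 11.3). A comparison of
Bishop--G\"unther type, involving the curvature bound, had been obtained earlier
by Nagano (\cite{Nag02}, Proposition 6.1).

All of this can be replaced by one observation. The contraction maps copy any
covering of a ball onto every small subset near its center, at the scale of that
subset. If the ball had a covering of very small $k$-dimensional size, repeated
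copying would force the Hausdorff dimension near the center to be less than $k$.
From the theory of GCBA-spaces we take only the fact that the local Hausdorff
dimension is an integer, which is already needed to define $\mu_X$. In particular
we use neither the existence of regular points nor the positivity or finiteness
of $\mu_X$.

The iteration of coverings is not new. It is the argument by which McLaughlin
\cite{McL87} and Falconer \cite{Fal89} showed that quasi self-similar sets have
positive Hausdorff measure in their dimension. Contraction maps are used to
transfer packing bounds to small scales in \cite{LN19}, Proposition 5.1, and in
\cite{CS}, Lemma 4.5. Our contribution is to notice that, combined and localized,
these two ideas give the \emph{lower} volume estimate. The final pigeonhole step
is a condensed form of the search for a good center in \cite{CS}.

Finally, a word on the hypothesis. In the body of \cite{CS} (Theorem 3.1) the
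estimate is restated with the radius $\rac(x)$ at the center in place of
$\rac(X)$, although the proof uses almost-convexity at other points too. This
pointwise version is false, as we show in Section \ref{sec-example}. What is true
is that a bound on $\rac$ at the points of the ball is enough (Theorem
\ref{theo-volume}). The applications in \cite{CS} assume a bound on $\rac(X)$, so
they are not affected by the example.

\section{Preliminaries on contractions and dimension}\label{sec-prel}

We write $B(x,r)$ and $\cB(x,r)$ for open and closed balls. A geodesic is an
isometric embedding of an interval, and $[x,y]$ stands for a geodesic from $x$ to
$y$. A space is \emph{locally geodesically complete} if every local geodesic
defined on a nondegenerate compact interval can be prolonged, as a local geodesic,
beyond its endpoints.

In Sections \ref{sec-prel} and \ref{sec-volume}, $X$ is a complete, locally
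compact, locally geodesically complete, geodesic metric space with more than one
point. By the Hopf--Rinow theorem (\cite{BH99}, I.3.7) its closed balls are
compact; in particular $X$ is separable.

\subsection{Almost-convexity radius and contraction maps}
Given a geodesic $[x,y]$ and $t\in[0,1]$, let $y_t$ be its point at distance
$t\,d(x,y)$ from $x$. Following \cite{CS}, $\rac(x)$ is the supremum of the
$\ell\geq0$ such that
$$d(y_t,z_t)\leq 2t\cdot d(y,z)$$
for all geodesics $[x,y],[x,z]$ of length at most $\ell$ and all $t\in[0,1]$. We
set $\rac(X)=\inf_x\rac(x)$.

Let $\ell<\rac(x)$. Taking $y=z$, we see that each point of $\cB(x,\ell)$ is
joined to $x$ by only one geodesic. So the \emph{contraction map}
$$\varphi_{x,t}\colon\cB(x,\ell)\to\cB(x,t\ell),\qquad y\mapsto y_t$$
is well defined and $2t$-Lipschitz. It sends every geodesic of length at most
$\ell$ issuing from $x$ into itself.

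We need these maps to be onto. This is asserted in \cite{CS}, Section 2.2, with a
pointer to the analogous fact for Busemann spaces. Here is a direct proof. It
contracts towards both ends of a geodesic, as is done for another purpose in
\cite{CS}, Proposition 6.2.

\begin{lemma}\label{lemma-onto}
Let $\ell>0$ and assume that $\rac>\ell$ at every point of $\cB(x,\ell)$. Then
$\varphi_{x,t}(\cB(x,\ell))=\cB(x,t\ell)$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
It is enough to show that every $p\in\cB(x,\ell)\setminus\{x\}$ lies on a geodesic
of length $\ell$ issuing from $x$. The set
$$Z=\{z\in\cB(x,\ell)\ :\ d(x,p)+d(p,z)=d(x,z)\}$$
is compact and contains $p$. Let $z\in Z$ be farthest from $x$, and suppose by
contradiction that $d(x,z)<\ell$.

Prolong $[x,z]$ beyond $z$ as a local geodesic. For a small
$0<\varepsilon\leq\ell-d(x,z)$ we obtain points $q\in[x,z]$ and $w$ with
$$d(q,z)=4\varepsilon,\qquad d(z,w)=\varepsilon,\qquad d(q,w)=5\varepsilon.$$
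The points $q,z$ and the geodesic $\sigma=[x,w]$ lie in
$\cB(x,\ell)\cap\cB(w,\ell)$, and the contractions centered at $x$ or at $w$ send
$\sigma$ into itself. Some $\varphi_{x,t}$ sends $z$ to $q$, and it is
$2$-Lipschitz. The map $\varphi_{w,1/5}$ sends $q$ to $z$, and it is
$\frac25$-Lipschitz. Therefore
$$d(z,\sigma)\leq\tfrac25\,d(q,\sigma)\leq\tfrac45\,d(z,\sigma),$$
so $z\in\sigma$. Then $d(x,w)=d(x,z)+\varepsilon$ and $w\in Z$, against the choice
of $z$.
\end{proof}

\subsection{Hausdorff dimension and natural measure}
The Hausdorff measure $\Hs^k$ is normalized as usual, by means of the sums
$\sum_i\omega_k(\frac12\diam U_i)^k$ over countable coverings by small sets $U_i$.
To bound $\Hs^k(K)$ from below for a compact set $K$ and $k>0$, it suffices to
bound these sums for \emph{finite} coverings. Indeed the $U_i$ can be enlarged to
open sets with an arbitrarily small increase of the sum.

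If $X$ is GCBA, then for each $x\in X$ there is an integer $\dim(x)$ such that all
sufficiently small balls centered at $x$ have Hausdorff dimension $\dim(x)$
(\cite{LN19}, Theorems 1.1 and 1.2). One sets $\dim(X)=\sup_x\dim(x)$ and
$$X^k=\{x\in X:\dim(x)=k\},\qquad \mu_X(A)=\sum_k\Hs^k(A\cap X^k).$$
Notice that $\dim(x)\geq1$, because every ball contains a nontrivial geodesic.

\section{The lower bound for the volume of balls}\label{sec-volume}

We prove the following local version of Theorem \ref{intro-croke}.

\begin{theo}\label{theo-volume}
Let $X$ be a complete, geodesic \textup{GCBA}-space with more than one point. Let
$x\in X$, $r>0$ and $n\geq1$, and assume that $\dim(y)\leq n$ and
$\rac(y)\geq r/n$ for all $y\in B(x,r)$. Then
$$\mu_X(B(x,r))\geq\min_{1\leq k\leq n}\omega_k\Big(\frac{r}{4n}\Big)^k.$$
If $r\leq2n$, the minimum is attained at $k=n$.
\end{theo}

\noindent Theorem \ref{intro-croke} is a special case, except when $X$ is a single
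point. In that case it is trivial, since $\mu_X(X)=1$ and $\omega_n\leq2^n$.

The main step involves no curvature assumption.

\begin{prop}\label{prop-hausdorff}
Let $k,r>0$. Assume that $\rac\geq r$ at every point of $B(x,r)$, and that all
balls centered at $x$ have Hausdorff dimension at least $k$. Then
$$\Hs^k(B(x,r))\geq\omega_k\Big(\frac r4\Big)^k.$$
\end{prop}

\begin{proof}
Fix $0<\ell<r$ and $0<\eta\leq\ell/2$ with $\ell+\eta<r$. Let $U_1,\dots,U_N$ be
any finite covering of the compact set $K=\cB(x,\ell+\eta)$ by subsets of $K$, and
put $\lambda_i=2\diam(U_i)/\ell$. We first observe that
\begin{equation}\label{eq-split}
\begin{gathered}
\text{every $E\subseteq B(x,\eta)$ is a union of sets $E_1,\dots,E_N$}\\
\text{with $\diam E_i\leq\lambda_i\diam E$.}
\end{gathered}
\end{equation}
Indeed, for nonempty $E$, choose $y\in E$ and let $t=\diam(E)/\ell\leq1$. We have
$\cB(y,\ell)\subseteq K\subseteq B(x,r)$, so Lemma \ref{lemma-onto} applies at $y$
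and gives $E\subseteq\cB(y,t\ell)=\varphi_{y,t}(\cB(y,\ell))$. Hence $E$ is the
union of the sets
$$E_i=E\cap\varphi_{y,t}\big(U_i\cap\cB(y,\ell)\big),$$
and $\diam E_i\leq2t\diam U_i=\lambda_i\diam E$.

We claim that $\sum_i\lambda_i^k\geq1$. Otherwise, the sum being finite, we would
have $\theta=\sum_i\lambda_i^s<1$ for some $0<s<k$. Apply \eqref{eq-split} to
$B(x,\eta)$, then to each of the resulting pieces, and so on. After $m$ steps
$B(x,\eta)$ is covered by sets $E_{i_1\dots i_m}$ with
$$\sum_{i_1,\dots,i_m}(\diam E_{i_1\dots i_m})^s
\leq\sum_{i_1,\dots,i_m}(\lambda_{i_1}\cdots\lambda_{i_m}\ell)^s
=\theta^m\ell^s .$$
Letting $m\to\infty$ we get $\Hs^s(B(x,\eta))=0$. This is impossible, since
$B(x,\eta)$ has Hausdorff dimension at least $k>s$.

The claim says that $\sum_i\omega_k(\frac12\diam U_i)^k\geq\omega_k(\ell/4)^k$ for
every finite covering of $K$. Thus
$\Hs^k(B(x,r))\geq\Hs^k(K)\geq\omega_k(\ell/4)^k$, and we let $\ell\to r$.
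\end{proof}

It remains to find inside $B(x,r)$ a ball of definite radius on which the
dimension is maximal at the center.

\begin{proof}[Proof of Theorem \ref{theo-volume}]
Let $A_0=\{x\}$ and $A_j=B(x,jr/n)$ for $j=1,\dots,n$. Let $d_j$ be the largest
dimension of a point of $A_j$. The $n+1$ integers
$$1\leq d_0\leq d_1\leq\dots\leq d_n\leq n$$
cannot be all distinct, so $d_j=d_{j+1}=k$ for some $j$ and $k$. Choose $y\in A_j$
of dimension $k$, and set $B=B(y,r/n)\subseteq A_{j+1}$.

Each point of $B\setminus X^k$ has dimension less than $k$, hence an
$\Hs^k$-null neighbourhood. By separability, $\Hs^k(B\setminus X^k)=0$. Applying
Proposition \ref{prop-hausdorff} to $B$ we conclude that
$$\mu_X(B(x,r))\geq\Hs^k(B\cap X^k)=\Hs^k(B)
\geq\omega_k\Big(\frac r{4n}\Big)^k.$$
Finally $\omega_{k+1}\leq2\omega_k$, as one sees by enclosing the unit ball of
$\mathbb{R}^{k+1}$ in a cylinder of height $2$. So the last expression is
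nonincreasing in $k$ when $r\leq2n$.
\end{proof}

\begin{obs}
The curvature bound served only to know that the local Hausdorff dimension is an
integer. Fujioka and Gu recently proved the same fact for separable, locally
compact, locally geodesically complete spaces which are locally nonpositively
curved in the sense of Busemann (\cite{FG26}, Theorems 1.1 and 1.2). Hence Theorem
\ref{theo-volume} holds, with the same proof and the same definition of $\mu_X$,
for the complete geodesic spaces of that class.
\end{obs}

\section{Example: almost-convexity at the center only}\label{sec-example}

We show that $\rac(X)$ cannot be replaced by $\rac(x)$ in Theorem
\ref{intro-croke}, even in dimension $2$ and for $r=\frac12$. The idea is to place
$x$ on a short segment joining the tips of two thin cones.

\begin{ex}
For $0<\varepsilon<\frac12$ consider the function
$$f(s)=\varepsilon\sqrt{s^2+\varepsilon^2}\,\tanh(s/\varepsilon^2).$$
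It is smooth, odd, positive for $s>0$, and $f'(0)=1$. So
$ds^2+f(s)^2d\vartheta^2$ is, in polar coordinates, a complete smooth Riemannian
metric on the plane. Its curvature $-f''/f$ tends to $0$ at infinity, hence it is
bounded.

Let $X_\varepsilon$ be obtained by joining the poles of two copies of this surface
with a segment of length $2\varepsilon$, and let $x$ be the midpoint of the
segment. Gluing at a point preserves upper curvature bounds (\cite{BH99},
II.11.1), and a geodesic which reaches a pole can be continued along a meridian.
Thus $X_\varepsilon$ is a complete, geodesic GCBA-space of dimension $2$.

In terms of the distance $u$ from $x$, each half of $X_\varepsilon$ has length
element
$$du^2+g(u)^2d\vartheta^2,\qquad
g(u)=\begin{cases}0&\text{if }0\leq u\leq\varepsilon,\\
f(u-\varepsilon)&\text{if }u\geq\varepsilon,\end{cases}$$
the circles with $u\leq\varepsilon$ being collapsed to points. Every point is
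joined to $x$ by a unique geodesic, which is radial, and
$\varphi_{x,t}(u,\vartheta)=(tu,\vartheta)$. For $u\geq\varepsilon$ we have
$$u/\sqrt2\leq\sqrt{(u-\varepsilon)^2+\varepsilon^2}\leq u .$$
Since $\tanh$ is increasing and bounded by $1$, it follows that
$$g(tu)\leq\sqrt2\,t\,g(u)\qquad\text{and}\qquad g(u)\leq\varepsilon u$$
for all $u\geq0$ and $t\in[0,1]$.

By the first inequality, $\varphi_{x,t}$ multiplies the length of every curve of
$X_\varepsilon$ by at most $\sqrt2\,t$. So it is $2t$-Lipschitz on the whole
space, that is $\rac(x)=+\infty$. By the second one,
$$\mu_{X_\varepsilon}\big(\cB(x,\tfrac12)\big)
\leq2\varepsilon+2\int_0^{1/2}2\pi\varepsilon u\,du<4\varepsilon,$$
which tends to $0$ with $\varepsilon$.
\end{ex}

\end{document}
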